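# Drucker–Prager and μ(I) fluids have no critical angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study steady flows of an incompressible viscoplastic fluid whose yield stress is $\mu_s$ times the true pressure. A one-directional flow of such a fluid down an inclined channel exists only above the angle $\arctan\mu_s$. We prove that the full equations have no threshold at all: on every gentler slope there are steady weak solutions with positive flux, bounded strain rate and positive pressure. More generally, every sufficiently slow motion on which a stress below yield does positive work is a limit of exact solutions. For plane flows with the $\mu(I)$ rheology the restriction on the speed disappears, so that every flux occurs on arbitrarily gentle slopes.

We also find the law that replaces the yield criterion. For plane Drucker–Prager flows, the least macroscopic friction coefficient at viscous number $J\le1$ is comparable to $J^{\mu_s}$. In three dimensions it lies between two explicit powers of $J$.

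## 1. Introduction

**Setting of the problem.** Let $d\in\{2,3\}$. We write $\mathbb S$ for the symmetric $d\times d$ matrices and $\mathbb S_0$ for the trace-free ones. We set $\|B\|=(B:B/2)^{1/2}$ and $a\odot b=\frac12(a\otimes b+b\otimes a)$. To a stress $\sigma\in\mathbb S$ we associate
$$p=-\tfrac1d\operatorname{tr}\sigma,\qquad \sigma_{\rm dev}=\sigma+p\,\mathrm{Id},\qquad q=\|\sigma_{\rm dev}\|.$$
We study the steady balance laws
$$\operatorname{div}v=0,\qquad \operatorname{div}(\sigma-\varrho\,v\otimes v)+f=0, \tag{1.1}$$
where $f$ is a bounded force and $\varrho\ge0$ is a constant. They are coupled with the Drucker–Prager law for the strain rate $D=D(v)=\frac12(\nabla v+\nabla v^T)$,
$$\sigma_{\rm dev}=2\nu D+\mu_s\,p\,\frac{D}{\|D\|}\ \ \text{if }D\neq0,\qquad q\le\mu_s\,p\ \ \text{if }D=0. \tag{1.2}$$
Here $\nu>0$, and $0<\mu_s<1$ throughout.

Ntovoris and Regis [19] studied (1.1)–(1.2) in a channel of inclination $\theta$, for velocities of the form $(u(y,z),0,0)$ and lithostatic pressure. They proved that this reduced problem has a unique solution, which is non-zero exactly when $\theta>\arctan\mu_s$. They also recall that the unreduced equations are ill-posed. This leaves a basic question. Does the threshold, which is the reason for using the model, survive when the flow may depend on all the variables? We show that it does not, and we determine what takes its place.

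**Coulomb rheologies.** Our first results hold for a general class of laws. Let $\mu_s<\mu_2\le\infty$ and
$$\mathcal C_s=\{\sigma:\ p>0,\ q<\mu_sp\},\qquad \mathcal C_2=\{\sigma:\ p>0,\ q<\mu_2p\}.$$
A *Coulomb law* is a relation
$$\sigma\in\mathcal C_2,\qquad D=\mathcal D(\sigma):=\frac{\Gamma(p,q)}{2q}\,\sigma_{\rm dev}, \tag{1.3}$$
where the shear rate $\Gamma$ is continuous, vanishes for $q\le\mu_sp$, and is positive otherwise. The law (1.2) corresponds to $\mu_2=\infty$ and $\Gamma=(q-\mu_sp)_+/\nu$. The $\mu(I)$ rheology of Jop, Forterre and Pouliquen [16] corresponds to
$$\Gamma=\Gamma_0\sqrt p\;\frac{(q-\mu_sp)_+}{\mu_2p-q},\qquad \Gamma_0>0,\quad \mu_s<\mu_2<1. \tag{1.4}$$

**Boundary conditions.** The *channel* is that of [19]:
$$\Omega=\mathbb R\times(-l,l)\times(-\infty,0),\qquad f=g_0(\sin\theta,0,-\cos\theta),$$
with coordinates $(x,y,z)$. The *plane layer* is $\mathbb R\times(-H,0)$, with coordinates $(x,z)$ and the corresponding force. We require $v=0$ on the solid walls, and $\sigma e_z=0$, $v\cdot e_z=0$ on the free surface $z=0$. The *flux* is the integral of $v\cdot e_x$ over a cross-section.

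**The mechanism.** A simple shear $\gamma\,t\odot n$ has two slip planes, with normals $n$ and $t$. A flowing band with normal $n$ can lie between rigid layers that transmit the same traction but are more compressed in the direction $t$. On average the stack is again a simple shear with the same shear stress, and its other slip plane now bears a larger normal load. We use a slice of the stack as a band with normal $t$, and repeat.

Both normal stresses grow without bound while the shear stress stays fixed, so the apparent friction tends to zero. The flowing fraction shrinks at each generation, and the optimal rate of shrinking gives the exponent $1/\mu_s$.

**Review of the literature.** Linear ill-posedness was found by Schaeffer [22] for Coulomb friction and by Barker et al. [4] for the $\mu(I)$ law. It concerns the growth of short waves, and does not say whether macroscopic predictions are affected. The models remain in wide use, see [15]. Linearly well-posed modifications are given in [3, 5]. Existence theorems are available when the pressure in the yield stress is not the true one [1], or when dilatancy is added [6].

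In soil mechanics it is known that shear bands can lower the strength of a non-associated material by a fixed factor [9, 21, 24]. The first two generations of our construction are essentially this softening and the "toppling book row" of de Josselin de Jong [10]. We know of no earlier iteration of them. Radenkovic's lower bound in limit analysis [20] gives zero strength for an incompressible cohesionless material. Our results show that, for (1.1)–(1.3), this bound cannot be improved.

Our existence proofs use convex integration [8, 11, 17, 18] and a staircase laminate in the sense of Faraco [12]. The exponent in the plane is the one in Astala's theorem on quasiconformal maps [2]. The matching estimate uses an inequality that, for $d=2$, is a form of a theorem of Šverák [23]. The idea of integrating it against a power comes from Faraco and Zhong [13]; see also [14]. Its quadratic case is Tartar's inequality, see [7]. We give a direct proof valid for $d=2,3$.

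**Organization of the paper.** Section 2 states the results. In Section 3 we construct the flows. In Section 4 we bound the speed of all periodic flows and deduce the creep law. Appendix A contains the standard part of the convex integration.

## 2. Main results

A *weak solution* is a pair $(v,\sigma)$, with $v\in W^{1,2}_{\rm loc}$ and with $\sigma$ and $D(v)$ locally bounded, that satisfies (1.1) in distributions and (1.3) almost everywhere. By Korn's inequality $v\in W^{1,r}_{\rm loc}$ for all $r<\infty$. In particular $v$ is continuous and the local energy equality holds.

**Theorem 2.1 (Flow on every slope).** *Let $\varrho\ge0$ and $0<\theta<\arcsin\mu_s$.*

1. *For every Coulomb law there is $Q_0>0$ such that, for each $Q\in(0,Q_0)$, the channel problem has infinitely many weak solutions with flux $Q$. They are periodic in $x$, and $v$ vanishes outside a buried tube.*
2. *For the law (1.2) one can take $Q_0\ge c\,\theta^{1/\mu_s}$ when $\theta$ is small, with $c>0$ independent of $\theta$.*
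3. *For the law (1.4), the plane layer has infinitely many weak solutions with flux $Q$ for every $Q>0$.*

This follows from a description of the limits of solutions. Let $G$ be a bounded open set, and let $(\bar v,\bar\sigma)\in C^1(\overline G)\times C(\overline G)$ satisfy (1.1) in $G$. We call this pair *attainable* if there are weak solutions $(v_j,\sigma_j)$ in $G$ with the following two properties.

- $v_j\to\bar v$ uniformly, and $(\sigma_j,D(v_j))\to(\bar\sigma,D(\bar v))$ weakly-$*$ in $L^\infty(G)$.
- They have the boundary data of $(\bar v,\bar\sigma)$. That is, after extension by zero, $v_j-\bar v$ is continuous and belongs to $W^{1,2}(\mathbb R^d)$, and the difference of the two momentum fluxes $\sigma-\varrho v\otimes v$ is divergence free in $\mathbb R^d$.

**Theorem 2.2 (Relaxation of the constitutive law).** *For every Coulomb law there is an open set $\mathcal H\subset\mathcal C_2\times\mathbb S_0$ with the following properties.*

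1. *If $(\bar\sigma,D(\bar v))$ maps $\overline G$ into $\mathcal H$, then $(\bar v,\bar\sigma)$ is attainable.*
2. *Let $\mathcal P=\{(\sigma,E)\in\mathcal C_s\times\mathbb S_0:\ \sigma:E>0\}$. For each compact subset of $\mathcal P$ there is $\varepsilon_0>0$ such that $(\sigma,\varepsilon E)\in\mathcal H$ for all $(\sigma,E)$ in this subset and all $\varepsilon\in(0,\varepsilon_0]$.*
3. *For $d=2$ and the law (1.4), $\mathcal P\subset\mathcal H$.*

To measure the loss of strength we consider the shear cell for the law (1.2), with $\varrho=0$ and $f=0$. Let $\langle\cdot\rangle$ be the mean over the unit torus $\mathbb T^d$. A *cell flow* with shear rate $\dot\gamma>0$ is a solution of (1.1)–(1.2) such that
$$v(X)-\dot\gamma X_2e_1\in W^{1,2}(\mathbb T^d),\qquad \sigma\in L^2(\mathbb T^d),\qquad \langle p\rangle>0.$$
To have a wide class we allow $p$ to change sign, and then read $\mu_sp$ as $\mu_sp_+$ in (1.2). We define
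$$\mu_{\rm eff}(J)=\inf\Big\{\frac{\langle\sigma_{12}\rangle}{\langle p\rangle}:\ \text{cell flows with }\frac{\nu\dot\gamma}{\langle p\rangle}=J\Big\}.$$
The uniform shear has friction $\mu_s+J$.

**Theorem 2.3 (The creep law).** *Let $\kappa=1$ if $d=2$ and $\kappa=2/\sqrt3$ if $d=3$, and assume $\kappa\mu_s<1$. There are $c,C>0$, depending only on $\mu_s$ and $d$, such that*
$$c\,J^{\kappa\mu_s}\le\mu_{\rm eff}(J)\le C\,J^{\mu_s}\qquad\text{for }0<J\le1.$$
*In particular $\mu_{\rm eff}(J)\asymp J^{\mu_s}$ in the plane. The upper bound is realized by flows with bounded stress and strain rate, and with pressure bounded away from zero.*

**Remark 2.4 (Consequences and limits of the theorems).**

1. Since $\arcsin\mu_s>\arctan\mu_s$, Theorem 2.1 and [19] together give a non-zero steady Drucker–Prager flow for every $\theta\in(0,\pi/2)$. The flows of Theorem 2.1 satisfy the energy equality, so no energy criterion excludes them.
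2. Every weak solution has $\sigma:D(v)\ge0$, and by the div–curl lemma so does every attainable pair. Hence Theorem 2.2 (3) is optimal up to the case of equality. Below yield, only the sign of the dissipation survives from the plane $\mu(I)$ law.
3. The softest response of a plane Drucker–Prager fluid is that of a power-law fluid without yield stress. The friction coefficient reappears as the power-law index.
4. The solutions are built by superposing oscillations on finer and finer scales. The results concern the continuum models, which contain no grain size to stop this cascade. We do not determine the exact creep exponent for $d=3$.

## 3. Existence

### 3.1 Flexible sets

A *state* is a pair $\xi=(\sigma,D)\in\mathbb S\times\mathbb S_0$. Let $K$ be the graph of (1.3). The function $\Phi(\sigma,D)=\|D-\mathcal D(\sigma)\|$ is continuous on $\mathcal C_2\times\mathbb S_0$ and vanishes exactly on $K$. The jumps allowed across a plane with normal $n$ form the cone
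$$\Lambda=\{(B,a\odot n):\ |n|=1,\ Bn=0,\ a\cdot n=0\}.$$
A *$\Lambda$-segment* is a segment whose endpoints differ by an element of $\Lambda$.

A *test field* in an open set is a pair $\zeta=(\Sigma,D(w))$, where $\Sigma$ (symmetric) and $w$ are smooth, compactly supported and divergence free. Test fields have mean zero.

Choose numbers $\mu^R\in(\mu_s,\mu_2)$ increasing to $\mu_2$ as $R\to\infty$, and put
$$\mathcal O_R=\{R^{-1}<p<R,\ \ q<\mu^Rp,\ \ \|D\|<R\}.$$
These sets are open, convex and relatively compact in $\mathcal C_2\times\mathbb S_0$, which they exhaust. For an open set $U\subset\mathcal O_R$ and $\xi\in U$, let
$$\delta_U(\xi)=\inf\Big\{\int_{(0,1)^d}\Phi(\xi+\zeta):\ \zeta\text{ a test field in }(0,1)^d,\ \ \xi+\zeta\in U\text{ everywhere}\Big\}.$$
Clearly $\delta_U\le\Phi$, and $\delta_U$ decreases when $U$ grows.

We call $U$ *flexible* if $\delta_U\equiv0$. The union $\mathcal H_R$ of all flexible subsets of $\mathcal O_R$ is flexible. We define
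$$\mathcal H=\bigcup_R\mathcal H_R .$$
Theorem 2.2 (1) and the next lemma are proved in Appendix A.

**Lemma 3.1 (Lamination).** *The function $\delta_U$ is convex on every closed $\Lambda$-segment contained in $U$.*

We use this in two forms.

**(F1)** Suppose that an open $\Lambda$-segment lies in $U$, and that each endpoint is either in $K$ or a point of $U$ where $\delta_U=0$. Then $\delta_U=0$ on the segment. Indeed, $\delta_U\le\Phi\to0$ at an endpoint in $K$.

**(F2)** $\mathcal H$ contains every $\Lambda$-segment whose endpoints it contains. Indeed, the union of the $\Lambda$-segments with endpoints in $\mathcal H_R$ is open, since segments can be translated. It is flexible by Lemma 3.1.

**Lemma 3.2 (Families of segments).** *Let $\xi_0,\xi_1$ be $C^1$ maps on an open set $Y\subset\mathbb R^k$, with $\xi_1-\xi_0\in\Lambda$. Suppose that each of them takes all its values in $K$ or all its values in $\mathcal H$. Put $\Psi(y,s)=(1-s)\xi_0(y)+s\xi_1(y)$. If $d\Psi$ is onto at $(y_0,s_0)\in Y\times(0,1)$, then $\Psi(y_0,s_0)\in\mathcal H$.*

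**Proof of Lemma 3.2.** Let $P(y,s)$ be a maximal minor of $d\Psi$ that is non-zero at $(y_0,s_0)$. It is a polynomial in $s$. Shrink $Y$ and choose $R$ so that $P(\cdot,s_0)\ne0$ on $Y$, and so that each $\xi_i(Y)$ lies in $K\cap\mathcal O_R$ or in $\mathcal H_R$.

The image $V$ of $\{(y,s)\in Y\times(0,1):P\neq0\}$ under $\Psi$ is open. So is the union $U\subset\mathcal O_R$ of the closed $\Lambda$-segments, possibly reduced to points, with endpoints in $V\cup\mathcal H_R$. For each $y$, all but finitely many points of the open segment $\Psi(y,(0,1))$ lie in $V$, so the whole of it lies in $U$. By (F1), $\delta_U=0$ on $V$. By Lemma 3.1, $\delta_U=0$ on $U$. ∎

### 3.2 Shear bands

A *simple shear* is a matrix $\gamma\,t\odot n$ with $\gamma>0$ and $t,n$ orthonormal. For $d=2$ every non-zero element of $\mathbb S_0$ is one. For $d=3$ they are the non-zero elements of $\mathbb S_0$ with zero determinant.

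Fix an orthonormal frame $(e_1,e_2,e_3)$; terms containing $e_3$ are omitted if $d=2$. We write $[\sigma,\gamma]$ for the state $(\sigma,\gamma\,e_1\odot e_2)$. The *flowing states*
$$[-p\,\mathrm{Id}+2\tau\,e_1\odot e_2,\ \Gamma(p,\tau)],\qquad \mu_sp<\tau<\mu_2p,$$
belong to $K$. A *step* is the passage
$$[\sigma,\gamma]\longmapsto[\sigma+(1-s)B,\ s\gamma],\qquad 0<s<1,\quad \sigma+B\in\mathcal C_s,\quad Be_1=0\text{ or }Be_2=0. \tag{3.1}$$
It moves along the $\Lambda$-segment from $[\sigma,\gamma]$ to the *rigid partner* $(\sigma+B,0)\in K$. It does not change $\sigma_{12}$.

Let $L^R$ be the set of states reached from a flowing state by one or more steps, where the flowing state and all the partners lie in $\mathcal O_R$. Put $L=\bigcup_RL^R$.

**Lemma 3.3 (Openness).** *$L^R$ is open in the set of all $[\sigma,\gamma]$.*

**Proof of Lemma 3.3.** The admissible partner stresses form a set $\mathcal C_s^R$ that is open, convex and invariant under orthogonal changes of frame. For fixed $s$ and $B$, the map (3.1) is a homeomorphism and its admissibility is an open condition. So a step sends interior points of $L^R$ to interior points.

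It therefore suffices to treat a state reached in one step,
$$\sigma=s\sigma_0+(1-s)\rho,\qquad \gamma=s\,\Gamma(p,\tau),\qquad \sigma_0=-p\,\mathrm{Id}+2\tau e_1\odot e_2 .$$
By symmetry we may assume that $\rho e_2=\sigma_0e_2$. Then $\sigma_{23}=0$.

**Step 1. Perturbations with $\sigma'_{23}=0$.** For such a state $[\sigma',\gamma']$ near $[\sigma,\gamma]$, put
$$\tau'=\sigma'_{12},\qquad p'=-\sigma'_{22},\qquad s'=\frac{\gamma'}{\Gamma(p',\tau')},\qquad \rho'=\frac{\sigma'-s'\sigma_0'}{1-s'},$$
where $\sigma_0'=-p'\mathrm{Id}+2\tau'e_1\odot e_2$. These quantities are close to $\tau,p,s,\rho$, and $\rho'e_2=\sigma_0'e_2$. Hence $[\sigma',\gamma']$ is reached in one step. This settles the case $d=2$.

**Step 2. General perturbations for $d=3$.** Let $\rho^*$ be $\rho$ with the indices 1 and 2 exchanged, so that $\rho^*e_1=\sigma_0e_1$. Let $\hat\rho$ be $s\rho^*+(1-s)\rho$ with its entries 23 and 32 set to zero. This last operation keeps the pressure and does not increase $q$, so $\hat\rho\in\mathcal C_s^R$. The matrix $B=\hat\rho-\sigma$ satisfies $Be_1=0$ and $B_{23}=0$.

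Fix $\eta>0$ so small that $\hat\rho-\eta B\in\mathcal C_s^R$ and that $[\sigma-\eta B,\gamma/(1-\eta)]$ lies in the relatively open neighbourhood found in Step 1. Given $[\sigma',\gamma']$ close enough to $[\sigma,\gamma]$, put
$$B'=B+2\eta^{-1}\sigma'_{23}\,e_2\odot e_3.$$
Then $[\sigma'-\eta B',\gamma'/(1-\eta)]\in L^R$ by Step 1. The step with $B'$ and $s=1-\eta$ is admissible and leads from this state to $[\sigma',\gamma']$. ∎

Let $\mathcal L^R$ be the union of the sets $L^R$ over all frames. For $d=2$ put $U^R=\mathcal L^R$. For $d=3$, let $U^R$ consist of $\mathcal L^R$ together with the open segments from $(\sigma,D_-)\in\mathcal L^R$ to $(\sigma,D_+)\in\mathcal L^R$ for which $D_+-D_-$ is a simple shear and $\det D$ is not identically zero on the segment.

**Lemma 3.4 (Shear bands are flexible).** *$U^R$ is flexible. In particular $L\subset\mathcal H$.*

**Proof of Lemma 3.4.**

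**Step 1. $U^R$ is open.** A simple shear has simple eigenvalues, so its frame can be chosen continuously near any given one. By Lemma 3.3, $\mathcal L^R$ is relatively open among the states whose strain rate is a simple shear. This suffices for $d=2$.

Let $d=3$, and consider a point $(\sigma,D)$ of one of the added segments, with direction $E=D_+-D_-$. Since $\det E=0$, the non-zero polynomial $s\mapsto\det(D+sE)$ has degree at most two. Its two roots, which correspond to $D_\pm$, are therefore simple. They persist when $(\sigma,D)$ is perturbed, and the new endpoints lie in $\mathcal L^R$.

Now let $(\sigma,D)$ be close to a point of $\mathcal L^R$. Then $D$ has one small eigenvalue $d_2$, and two others $d_1,d_3$ of opposite signs. If $d_2=0$ the state is in $\mathcal L^R$. Otherwise label the eigenvalues so that $d_2d_3>0$, and let $f_i$ be corresponding unit eigenvectors. Then
$$\det(D+2s\,f_2\odot f_3)=d_1(d_2d_3-s^2).$$
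The roots $\pm\sqrt{d_2d_3}$ are small, so they give two states of $\mathcal L^R$. Thus $(\sigma,D)\in U^R$.

**Step 2. $\delta_{U^R}=0$.** By convexity $U^R\subset\mathcal O_R$. The open segment of each step lies in $\mathcal L^R$. Induction on the number of steps and (F1) give $\delta_{U^R}=0$ on $\mathcal L^R$. A last use of (F1) covers the added segments. ∎

We also need an elementary observation. The subspaces $\{Be_1=0\}$ and $\{Be_2=0\}$ of $\mathbb S$ span $\{B_{12}=0\}$. By connectedness we obtain:

**(F3)** If $\mathcal C\subset\mathbb S$ is open and convex, any two points of $\mathcal C\cap\{\sigma_{12}=\tau\}$ are joined in this set by a polygonal path each of whose edges $B$ satisfies $Be_1=0$ or $Be_2=0$.

**Proof of Theorem 2.2 (2).**

**Step 1. Entering the rigid cone.** Let $\tau>0$, and choose $p$ with
$$\mu_s<\frac\tau p<\min\Big\{\mu_2,\ \frac{\mu_s}{\sqrt{1-\mu_s^2}}\Big\}.$$
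Let $\sigma_0=-p\,\mathrm{Id}+2\tau e_1\odot e_2$ and
$$\rho=\sigma_0-\frac{\tau^2}{p}\,(2e_1\otimes e_1+e_3\otimes e_3).$$
The ratio $q/p$ of the stress $\rho$ equals $\tau/\sqrt{p^2+\tau^2}<\mu_s$. So $\rho$ is an admissible partner of the flowing state with stress $\sigma_0$. A step with small $s$ gives a state $[\sigma_*,\gamma_*]\in L$ with $\sigma_*\in\mathcal C_s$ and $(\sigma_*)_{12}=\tau$.

**Step 2. Simple shears.** Let $\sigma\in\mathcal C_s$ with $\sigma_{12}=\tau$. Join $\sigma_*$ to $\sigma$ by (F3). Each edge can be prolonged slightly inside $\mathcal C_s$, so it is realized by a step. Hence $[\sigma,\gamma]\in L$ for some $\gamma>0$. Steps with $B=0$ give all smaller positive $\gamma$.

**Step 3. General strain rates for $d=3$.** Let $(\sigma,E)\in\mathcal P$ with $\det E\ne0$. As $E$ is trace free, it has a unit eigenvector $k$ whose eigenvalue has the sign of $\det E$. Choose orthonormal $t,n\perp k$ with $t\cdot\sigma n=0$. The quadratic polynomial $\det(E+s\,t\odot n)$ has constant term $\det E$ and leading coefficient $-\frac14\,k\cdot Ek$. So it has two roots of opposite signs.

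These roots give simple shears $E_\pm$ with $\sigma:E_\pm=\sigma:E>0$. By Step 2, $(\sigma,\varepsilon E)\in U:=\bigcup_RU^R$ for small $\varepsilon$.

**Step 4. Uniformity.** The set $U$ is open and contained in $\mathcal H$. If $(\sigma,D)\in U$ and $\sigma\in\mathcal C_s$, then $(\sigma,\varepsilon D)\in U$ for all $\varepsilon\in(0,1]$, by steps with $B=0$. A finite covering of the compact set concludes the proof. ∎

### 3.3 An optimal staircase

**Proposition 3.5 (Quantitative softening).** *For the law (1.2) there are $j_0,c>0$, depending only on $\mu_s$ and $d$, such that in every frame*
$$[-p\,\mathrm{Id}+2\tau e_1\odot e_2,\ \gamma]\in\mathcal H\quad\text{whenever}\quad p\ge j_0\tau>0,\quad 0<\nu\gamma\le c\,p\,(\tau/p)^{1/\mu_s}.$$

**Proof of Proposition 3.5.** We show that the state lies in $L$. By homogeneity we may assume $\nu=\tau=1$. Put $M=\frac{1+\mu_s}{1-\mu_s}$ and
$$\sigma(a,b)=-a\,e_1\otimes e_1-b\,e_2\otimes e_2-\tfrac{a+b}2\,e_3\otimes e_3+2\,e_1\odot e_2 .$$
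This stress has $p=\frac{a+b}2$ and $q^2=\frac{(a-b)^2}4+1$. If $b=Ma-M-1>a$, then
$$q<\tfrac{b-a}2+1=\mu_s\tfrac{a+b}2,$$
so $\sigma(a,b)$ and $\sigma(b,a)$ belong to $\mathcal C_s$.

Let $j\ge j_0:=\frac{M+3}{M-1}$; note that $j_0>1/\mu_s$. We pass from $\sigma(j,j)$ to $\sigma(j+1,j)$ with the partner $\sigma(Mj-M-1,j)$. We then pass to $\sigma(j+1,j+1)$ with the partner $\sigma(j+1,Mj-1)$. These two steps multiply $\gamma$ by
$$\Big(1-\frac1{(M-1)j-M-1}\Big)\Big(1-\frac1{(M-1)j-1}\Big)\ \ge\ \exp\Big(-\frac{2}{(M-1)j}-\frac C{j^2}\Big).$$

By Step 2 of the preceding proof, Lemma 3.3 and compactness, there is $\gamma_0>0$ with $[\sigma(j,j),\gamma_0]\in L$ for all real $j\in[j_0,j_0+1]$. Starting from a suitable such $j$, we reach $[\sigma(p,p),\gamma]\in L$ with
$$\gamma\ge c\,p^{-2/(M-1)}=c\,p^{1-1/\mu_s}.$$
Smaller values of $\gamma$ follow by steps with $B=0$. ∎

### 3.4 Fast flows for the μ(I) rheology

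Here $d=2$ and the law is (1.4). The idea is that, compared with a very fast band, any state of $K$ is nearly rigid.

**Proof of Theorem 2.2 (3).** For $h>0$, let $K^h$ and $\mathcal H^h$ be the images of $K$ and $\mathcal H$ under $(\sigma,D)\mapsto(\sigma,hD)$. This map preserves $\Lambda$, so Lemma 3.2 holds for $K^h$ and $\mathcal H^h$. Let $\mathcal A$ be the set of states having a neighbourhood that lies in $\mathcal H^h$ for all small $h>0$.

We use the following criterion. Let $\xi_0(y,h)$ and $\xi_1(y,h)$ be $C^1$ near $(y_0,0)$, and suppose that for small $h>0$ they satisfy the hypotheses on $\xi_0,\xi_1$ in Lemma 3.2, for $K^h$ and $\mathcal H^h$. If $d_{(y,s)}\Psi$ is onto at $(y_0,s_0)$ for $h=0$, with $0<s_0<1$, then $\Psi(y_0,s_0,0)\in\mathcal A$. Indeed, by the implicit function theorem, for small $h$ all nearby states are values of $\Psi(\cdot,\cdot,h)$ at points where the differential is still onto.

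**Step 1. Two fast phases.** Write $\mu=\mu_2$. In the frame $t=(\cos\phi,\sin\phi)$, $n=t^\perp$, use the coordinates
$$\sigma=-(b-a)\mathrm{Id}+a\,(t\otimes t-n\otimes n)+2\tau\,t\odot n,\qquad D=\alpha\,(t\otimes t-n\otimes n)+2\beta\,t\odot n .$$
Then $p=b-a$ and $q^2=a^2+\tau^2$. Two states with the same $y=(\phi,b,\tau,\alpha)$ differ by an element of $\Lambda$. A state with $a,\alpha<0$ and $q>\mu_sp>0$ lies in $K^h$ if
$$\beta=\frac{\tau\alpha}a,\qquad \mu p-q=h\,\Gamma_0\sqrt p\;\frac{q-\mu_sp}{2q}\,\frac a\alpha . \tag{3.2}$$
For $h=0$ the second equation becomes
$$(1-\mu^2)a^2+2\mu^2ba+\tau^2-\mu^2b^2=0 .$$
Take $\alpha<0$ and $0<\mu b<\tau<\mu b/\sqrt{1-\mu^2}$. There are then two simple negative roots $a_0,a_1$. They continue smoothly to small $h$ and define $\xi_0(y,h),\xi_1(y,h)\in K^h$.

For $h=0$ and fixed $\phi$, the map $(b,\tau,\alpha,s)\mapsto\Psi$ is a regular parametrization of part of the hypersurface
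$$F:=(\tau^2-\mu^2b^2)\beta+\tau\alpha\big(2\mu^2b+(1-\mu^2)a\big)=0 .$$
This is the equation of the chord of the hyperbola $\beta=\tau\alpha/a$ through $a_0$ and $a_1$. Varying $\phi$ rotates the state. Up to a constant factor, the generator of rotations is
$$\dot a=\dot b=\tau,\qquad \dot\tau=-a,\qquad \dot\alpha=\beta,\qquad \dot\beta=-\alpha .$$
So $d\Psi$ is onto wherever
$$\dot F=-(1+\mu^2)\tau\beta a+\alpha\big(\mu^2(b^2+\tau^2)-2\mu^2ba-(1-\mu^2)a^2\big)\neq0 .$$
Along the chord, $\dot F$ is a quadratic polynomial in $a$ with leading coefficient
$$\frac{(1-\mu^2)\,\mu^2\,\alpha\,(b^2+\tau^2)}{\tau^2-\mu^2b^2}\ne0 .$$
Hence some interior point $(\sigma_*,D_*)$ of the chord belongs to $\mathcal A$. It satisfies $\sigma_*\in\mathcal C_2$ and $\sigma_*:D_*=2(a\alpha+\tau\beta)>0$.

We are free to choose $\phi$ and to multiply $(b,\tau)$ by a positive factor. So, in any prescribed frame $(e_1,e_2)$, the set $\mathcal A$ contains a state $[\sigma_*,\gamma_*]$ with $\sigma_*\in\mathcal C_2$, $\gamma_*>0$ and any prescribed $(\sigma_*)_{12}>0$.

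**Step 2. Steps with slow partners.** Let $[\sigma,\gamma]\in\mathcal A$ with $\gamma>0$, and let $\rho=\sigma-\lambda\,e_1\otimes e_1\in\mathcal C_2\setminus\partial\mathcal C_s$. Then $\mathcal D$ is smooth near $\rho$. For $y=(\rho',\phi',\gamma')$ near $(\rho,0,\gamma)$, with $(t',n')$ the frame of angle $\phi'$, put
$$\xi_0=(\rho',h\mathcal D(\rho'))\in K^h,\qquad \xi_1=\xi_0+(\lambda\,t'\otimes t',\ \gamma'\,t'\odot n').$$
For small $h$ we have $\xi_1\in\mathcal H^h$, by the definition of $\mathcal A$. At $h=0$,
$$\Psi=(\rho'+s\lambda\,t'\otimes t',\ s\gamma'\,t'\odot n'),$$
which is a local diffeomorphism in $y$ for each $s\in(0,1)$. Thus the open segment from $[\sigma,\gamma]$ to $(\rho,0)$ lies in $\mathcal A$. The same holds with $e_1$ and $e_2$ exchanged.

**Step 3. Conclusion.** Let $(\sigma,E)\in\mathcal P$. Choose the frame so that $E$ is a positive multiple of $e_1\odot e_2$; then $\sigma_{12}>0$. Take $\sigma_*$ from Step 1 with $(\sigma_*)_{12}=\sigma_{12}$, and join it to $\sigma$ in $\mathcal C_2$ by (F3).

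A line with direction $e_i\otimes e_i$ meets $\partial\mathcal C_s$ in at most two points. So each edge can be prolonged to a point of $\mathcal C_2\setminus\partial\mathcal C_s$, and Step 2 gives $[\sigma,\gamma]\in\mathcal A$ for some $\gamma>0$. Therefore $(\sigma,\lambda E)\in\mathcal H$ for all large $\lambda$. The same holds for all small $\lambda>0$ by part (2), and hence for $\lambda=1$ by (F2). ∎

### 3.5 Flows on an incline

**Proof of Theorem 2.1.**

**Step 1. A stress below yield.** Let $Y=(y,z)$, let $k\ge0$, and let $T(Y)$ be a vector field tangent to the cross-section with $\operatorname{div}T=-g_0\sin\theta$. Then
$$\bar\sigma=-g_0|z|\cos\theta\ \mathrm{diag}(1+2k,\,1+k,\,1)+2\,e_x\odot T \tag{3.3}$$
satisfies $\operatorname{div}\bar\sigma+f=0$. Moreover
$$p=g_0|z|(1+k)\cos\theta,\qquad q^2=(g_0|z|k\cos\theta)^2+|T|^2 .$$
For $T_0=g_0|z|\sin\theta\,e_z$ and $k=\tan^2\theta$ we find $q/p=\sin\theta<\mu_s$, and $\bar\sigma=0$ on the free surface.

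We modify $T_0$ near $Y_0=(0,-1)$. Let $T_1=-\frac12g_0\sin\theta\,(Y-Y_0)$, and write $T_0-T_1=\nabla^\perp\psi$ with $\psi(Y_0)=0$. For small $\delta>0$, take a smooth logarithmic cut-off $0\le\chi\le1$ such that:

- $\chi=1$ outside the disc $B_\delta(Y_0)$;
- $\chi=0$ on a smaller disc $B_r(Y_0)$;
- $|Y-Y_0|\,|\nabla\chi|\le\delta$.

Set $T=T_1+\nabla^\perp(\chi\psi)$. It equals $T_1$ on $B_r(Y_0)$ and $T_0$ outside $B_\delta(Y_0)$, and $|T|\le|T_0|+C\delta\sin\theta$. For small $\delta$ we therefore have $\bar\sigma\in\mathcal C_s$ throughout the channel.

**Step 2. A sliding tube.** Let
$$u=\min\{r/2,\,(r-|Y-Y_0|)_+\},\qquad \bar v=\varepsilon u\,e_x .$$
Since $\operatorname{div}(\bar v\otimes\bar v)=0$, the pair $(\bar v,\bar\sigma)$ solves (1.1). It satisfies (1.3) outside the shell $r/2\le|Y-Y_0|\le r$. In the shell, with $n=-(Y-Y_0)/|Y-Y_0|$,
$$D(\bar v)=\varepsilon\,e_x\odot n,\qquad T=\tau n,\qquad \tau=\tfrac12g_0\sin\theta\,|Y-Y_0|>0 .$$

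By Theorem 2.2 (2) and (1), for all small $\varepsilon$ the pair is attainable in $G=(0,1)\times\{r/2<|Y-Y_0|<r\}$. Repeating the corrections periodically in $x$ gives weak solutions in the channel. They coincide with $(\bar v,\bar\sigma)$ outside the shell, so they satisfy the boundary conditions. Their flux, computed at $x=0$, is $\varepsilon\int u$.

These solutions converge to $(\bar v,\bar\sigma)$, which violates (1.3) in the shell. So infinitely many of them are distinct. This proves (1).

**Step 3. Small slopes.** For small $\theta$ we may take $k=0$, with $\delta$ and $r$ independent of $\theta$. In the shell we then have $\bar\sigma=-p\,\mathrm{Id}+2\tau\,e_x\odot n$, with $p\asymp1$ and $\tau\asymp\theta$. Proposition 3.5 allows every $\varepsilon\le c\,\theta^{1/\mu_s}$. This proves (2).

**Step 4. The plane layer.** Use (3.3) with $T=T_0$ and $k=\tan^2\theta$, deleting the row and column of $y$. Take $\bar v=u(z)e_x$ with $u$ continuous, zero below $-2H/3$, constant above $-H/3$, and affine with an arbitrary positive slope in between. By Theorem 2.2 (3) and (1), the pair is attainable in $(0,1)\times(-2H/3,-H/3)$. We conclude as in Step 2. ∎

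## 4. Properties of the solutions

The fluid can yield under a small shear stress only where its pressure is small. We show that equilibrium limits the size of this region.

### 4.1 An inequality for equilibrated stresses

For $\alpha\in\mathbb R$ and $\beta\ge0$, let $\mathsf H(\alpha,\beta)=(\beta^2-\alpha^2)\,\mathbf 1_{\{\beta>\alpha\}}$. We have
$$\mathsf H(\alpha,\beta)\ge(\beta-r)_+^2-(\alpha-r)^2\qquad\text{for all }r\ge0. \tag{4.1}$$
Indeed, if $\alpha\ge\beta$ the right-hand side is non-positive. If $\alpha<\beta$ it is non-increasing in $r$, and equals $\beta^2-\alpha^2$ at $r=0$.

**Lemma 4.1 (A truncated Tartar inequality).** *Let $\sigma\in L^2(\mathbb T^d;\mathbb S)$ be divergence free, and let $c\in\mathbb R$. Then*
$$\langle \mathsf H(p-c,\kappa q)\rangle\ge-\,(c-\langle p\rangle)_+^2 .$$

**Proof of Lemma 4.1.** For $A\in\mathbb S_0$ and $|n|=1$ we have $|n\cdot An|\le\kappa\|A\|$. By Plancherel's theorem, the operator $\mathcal R=\Delta^{-1}\operatorname{div}\operatorname{div}$ satisfies, on trace-free fields,
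$$\langle\mathcal RA\rangle=0,\qquad \langle(\mathcal RA)^2\rangle\le\kappa^2\langle\|A\|^2\rangle. \tag{4.2}$$
Equilibrium gives $p=\langle p\rangle+\mathcal R\sigma_{\rm dev}$. If $c\ge\langle p\rangle$, the lemma follows from (4.2) and (4.1) with $r=0$. So assume that $P:=\langle p\rangle-c>0$.

**Step 1. An auxiliary pressure.** Fix $\vartheta\in(0,1)$. For $r\in L^2(\mathbb T^d)$, let $\Pi(r)$ be the pointwise projection of $\sigma_{\rm dev}$ onto the ball $\{A\in\mathbb S_0:\kappa\|A\|\le\vartheta r_+\}$. Then $\kappa\|\Pi(r)-\Pi(r')\|\le\vartheta|r-r'|$. By (4.2) and the contraction principle there is $r\in L^2$ with
$$r=P+\mathcal R\,\Pi(r).$$

**Step 2. $r\ge0$.** Write $\Pi(r)=Ar$, with $A$ trace free and $\kappa\|A\|\le\vartheta$. For any such field $A$, the linear equation $r=P+\mathcal R(Ar)$ has a unique solution in $L^2$. This solution depends continuously on $A$ under almost everywhere convergence. By mollification we may therefore assume that $A$ is smooth.

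Let $\psi\ge0$ be smooth. The adjoint of $r\mapsto\mathcal R(Ar)$ is also a contraction, so there is $u\in L^2$ with
$$u-A:\nabla^2\varphi=\psi,\qquad \varphi=\Delta^{-1}(u-\langle u\rangle).$$
Thus $(\mathrm{Id}-A):\nabla^2\varphi=\psi-\langle u\rangle$. This equation is uniformly elliptic with smooth coefficients, so $\varphi$ is smooth. Evaluating it at a maximum point of $\varphi$ gives $\langle u\rangle\ge0$. Hence
$$\langle r\psi\rangle=\big\langle(r-\mathcal R(Ar))\,u\big\rangle=P\langle u\rangle\ge0 .$$

**Step 3. Conclusion.** We have $p-c-r=\mathcal R(\sigma_{\rm dev}-\Pi(r))$ and $\kappa\|\sigma_{\rm dev}-\Pi(r)\|=(\kappa q-\vartheta r)_+$. By (4.2),
$$\langle(p-c-r)^2\rangle\le\langle(\kappa q-\vartheta r)_+^2\rangle\le\langle(\kappa q-r)_+^2\rangle+2\,\frac{1-\vartheta}{\vartheta}\,\kappa^2\langle q^2\rangle .$$
Since $r\ge0$, inequality (4.1) gives $\langle \mathsf H(p-c,\kappa q)\rangle\ge-2\frac{1-\vartheta}\vartheta\kappa^2\langle q^2\rangle$. Let $\vartheta\to1$. ∎

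### 4.2 The creep law

Put $m=\kappa\mu_s<1$, $\ \omega=\frac1m-1$, and $g=(q-\mu_sp_+)_+$.

**Lemma 4.2 (The set of low pressure).** *Let $\sigma\in L^2(\mathbb T^d;\mathbb S)$ be divergence free, with $\langle p\rangle>0$. For every $c_0>0$,*
$$|\{p<c_0\}|\le C\Big(\frac{c_0}{\langle p\rangle}\Big)^{\omega}+C\,\frac{\langle qg\rangle}{c_0^2},\qquad C=C(\mu_s,d).$$

**Proof of Lemma 4.2.** By scaling assume $c_0=1$. Put $\hat q=\kappa q$, $a=p-\hat q$, $b=p+\hat q$, and
$$F=\int_1^\infty \mathsf H(p-c,\hat q)\,\frac{dc}{c^{\omega+3}}=\int_{\max\{1,a\}}^\infty(c-a)(b-c)\,\frac{dc}{c^{\omega+3}} .$$
Lemma 4.1 and Fubini's theorem give $\langle F\rangle\ge-\omega^{-1}\langle p\rangle^{-\omega}$. Since $\hat q\,(\hat q-mp_+)_+=\kappa^2qg$, it is enough to prove the pointwise bound
$$F\le\hat q\,(\hat q-mp_+)_+-m^3\,\mathbf 1_{\{p<1\}}. \tag{4.3}$$

If $a\ge1$, then $p\ge1$ and integration gives
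$$F=\frac{2m^2}{1-m^2}\;a^{-\omega-1}\,(\hat q-mp).$$
When this is positive, $\hat q>m(1+\hat q)$, that is, $\hat q>m/(1-m)$. Since $\frac{2m}{1+m}\le1$, (4.3) follows.

If $a<1$, then
$$F=-\frac m{1-m}+2mp+\frac m{1+m}(\hat q^2-p^2)=-\frac m{1-m}\big(1-(1-m)p\big)^2+\frac m{1+m}(\hat q^2-m^2p^2).$$
For $p<0$, (4.3) follows from the first expression. For $p\ge0$ it follows from the second, because $\hat q^2-m^2p^2\le2\hat q(\hat q-mp)_+$, and $1-(1-m)p\ge m$ when $p<1$. ∎

**Proof of Theorem 2.3 (lower bound).** Consider a cell flow, and set $\bar\tau=\langle\sigma_{12}\rangle$. The law (1.2) gives
$$g=2\nu\|D(v)\|,\qquad \nu\,\sigma:D(v)=qg .$$
Jensen's inequality, and the equilibrium equation tested with the periodic part of $v$, give
$$\nu\dot\gamma\le\langle g\rangle,\qquad W:=\langle qg\rangle=\bar\tau\,\nu\dot\gamma .$$
In particular $\bar\tau>0$.

We have $g\le q$ everywhere, and $q>\mu_sc_0$ wherever $g>0$ and $p\ge c_0$. Splitting $\langle g\rangle$ according to the size of $p$ and using Lemma 4.2, we obtain
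$$\nu\dot\gamma\le|\{p<c_0\}|^{1/2}\,W^{1/2}+\frac W{\mu_sc_0}\le C_1\Big(\frac{c_0}{\langle p\rangle}\Big)^{\omega/2}W^{1/2}+C_1\frac W{c_0}.$$
Choose $c_0=2C_1\bar\tau$. The last term is then $\nu\dot\gamma/2$, and we get $\nu\dot\gamma\le C\,\bar\tau\,(\bar\tau/\langle p\rangle)^\omega$. This says that $J\le C(\bar\tau/\langle p\rangle)^{1/m}$, which is the lower bound. ∎

**Proof of Theorem 2.3 (upper bound).** For small $J$, take $p=1$, $\dot\gamma=J/\nu$ and $\tau=(J/c)^{\mu_s}$, with $c$ from Proposition 3.5. Then $[-\mathrm{Id}+2\tau e_1\odot e_2,\dot\gamma]\in\mathcal H$.

Apply Theorem 2.2 (1) in the unit cube, with this constant stress and $\bar v=\dot\gamma X_2e_1$, and extend the corrections periodically. The stress correction is divergence free in $\mathbb R^d$ and compactly supported, so it has mean zero. We obtain a cell flow with $\langle p\rangle=1$ and $\langle\sigma_{12}\rangle=\tau$. By the proof in Appendix A, its states lie in some $\overline{\mathcal O_R}$.

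For the remaining values of $J\le1$, which are bounded away from zero, the uniform shear suffices. ∎

## Appendix A. Convex integration

**Proof of Lemma 3.1.** Let $[\xi_0,\xi_1]\subset U$ with $\xi_1-\xi_0=(B,a\odot n)\in\Lambda$, and let $\xi=(1-s)\xi_0+s\xi_1$. Write $B=\sum_i\beta_if_i\otimes f_i$ with orthonormal $f_i\perp n$. For $\varphi\in C_c^\infty((0,1)^d)$, the fields
$$w=a\,\partial_n\varphi-n\,\partial_a\varphi,\qquad \Sigma=\sum_i\beta_i\big(f_i\otimes f_i\,\partial_n^2\varphi-2f_i\odot n\,\partial_n\partial_{f_i}\varphi+n\otimes n\,\partial_{f_i}^2\varphi\big)$$
are divergence free, so they define a test field $\zeta$.

Take $\varphi=N^{-2}\chi(X)\,h(NX\cdot n)$. Here $0\le\chi\le1$ is a cut-off equal to 1 on most of the cube. The function $h$ is 1-periodic, and $h''$ is a slight mollification of the step function equal to $1-s$ on $(0,s)$ and to $-s$ on $(s,1)$. Then
$$\zeta=\chi\,h''(NX\cdot n)\,(\xi_1-\xi_0)+O(1/N).$$
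For large $N$, the field $\xi+\zeta$ takes its values in $U$. It equals $\xi_1$ and $\xi_0$ on open sets whose measures are as close to $s$ and $1-s$ as we wish.

Fill these two sets, up to small measure, with finitely many disjoint cubes. In each cube add a rescaled, almost optimal test field for $\xi_1$ or $\xi_0$ respectively. As $\Phi$ is bounded on $U$, we obtain $\delta_U(\xi)\le(1-s)\delta_U(\xi_0)+s\,\delta_U(\xi_1)$. ∎

**Proof of Theorem 2.2 (1).**

**Step 1. The space.** The range of $(\bar\sigma,D(\bar v))$ is compact, so it lies in some $U=\mathcal H_R$. For a test field $\zeta=(\Sigma,D(w))$ in $G$, put
$$v=\bar v+w,\qquad \sigma=\bar\sigma+\Sigma+\varrho\,(v\otimes v-\bar v\otimes\bar v),\qquad \xi_\zeta=(\sigma,D(v)).$$
The pair $(v,\sigma)$ solves (1.1). Let $\mathcal X_0$ be the set of test fields with $\xi_\zeta(\overline G)\subset U$. It contains $0$.

By Korn's inequality, the corresponding fields $w$ are bounded in $W^{1,r}(\mathbb R^d)$ for every finite $r>1$. Hence they are precompact in $C(\overline G)$, and $\mathcal X_0$ is bounded in $L^\infty$. Its closure $\mathcal X$ in the weak topology of $L^2$ is compact and metrizable, and $\zeta\mapsto w$ is continuous from $\mathcal X$ to $C(\overline G)$.

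Each $\zeta\in\mathcal X$ yields a solution of (1.1) with the required boundary data. By convexity, $\xi_\zeta\in\overline{\mathcal O_R}$ almost everywhere. The functional $\mathcal E(\zeta)=\int_G\Phi(\xi_\zeta)$ is continuous on $\mathcal X$ for strong $L^2$ convergence.

**Step 2. Density of approximate solutions.** Let $\zeta\in\mathcal X_0$ and $\varepsilon>0$. Since $U$ is flexible and $\xi_\zeta(\overline G)$ is compact, we can cover this set by finitely many balls $B(\xi_i,\eta_i)$ and choose test fields $\zeta_i$ in the unit cube with the following property. Every continuous field that is uniformly within $2\eta_i$ of $\xi_i+\zeta_i$ takes its values in $U$, and the mean of $\Phi$ along it is less than $\varepsilon$.

Take a grid of mesh $r$. In each cube of the grid contained in $G$, add to $\zeta$ a rescaled copy of $\zeta_i$, where $i$ is chosen so that the value of $\xi_\zeta$ at the centre lies in $B(\xi_i,\eta_i)$. The added velocity is $O(r)$. So for small $r$ the resulting field $\zeta^r$ belongs to $\mathcal X_0$. As $r\to0$ we have $\zeta^r\rightharpoonup\zeta$, because test fields have mean zero, and $\limsup\mathcal E(\zeta^r)\le\varepsilon|G|$.

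**Step 3. Baire's theorem.** The identity map from $\mathcal X$ to $L^2$ with its strong topology is a pointwise limit of continuous maps, namely mollifications. Its points of continuity are therefore dense in $\mathcal X$.

By Step 2, each such point is a weak limit, and hence a strong limit, of fields along which $\mathcal E\to0$. So $\mathcal E$ vanishes there, and the corresponding pair $(v,\sigma)$ is a weak solution. A sequence of these points converging to $0$ shows that $(\bar v,\bar\sigma)$ is attainable. ∎
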